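\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Severi varieties and enumerative geometry]{Severi varieties and
enumerative geometry:\\ non-tautological loci of smooth curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

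\begin{abstract}
We consider the locus in $\M_g$ of smooth curves having a birational model
of given class in the plane or on a Hirzebruch surface. For every large
$g$ we find such loci, irreducible and of the expected dimension, whose
cohomology class is not tautological. Examples include the curves with two
independent pencils of suitable degrees, and the curves of genus $22$ with
a plane model of degree $9$. Hence no correction along the boundary of
moduli can produce a tautological formula for these loci. The proof places
the Severi locus and a locus of double covers in a single degeneracy class,
and uses Fulton--Lazarsfeld positivity in place of an excess intersection
computation.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
The goal of this paper is Theorems \ref{plane} and \ref{ruled}, which may be
summarized as follows.

\begin{mainthm}[Rough form]
For every sufficiently large $g$ there is a Severi variety of a rational
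surface whose image in the moduli space $\M_g$ of \emph{smooth} curves is
irreducible, has the expected dimension, and has non-tautological
cohomology class. In genus $22$ and $25$ this happens for plane curves.
\end{mainthm}

The classical way to find the class of a locus of curves with a special
linear series is to exhibit it as a degeneracy locus and apply Porteous's
formula. If an entire Brill--Noether locus has the expected dimension, this
shows that its class on $\M_g$ is tautological \cite{Fa}. On $\Mb_g$ the
equations degenerate excessively along the boundary. For the hyperelliptic
locus, Ran \cite{R} controls the excess by modifying the Hodge bundle there,
and he suggests that the method extends to all pencils and possibly to
nets. For pencils the answer is indeed tautological, by a theorem of Faber
and Pandharipande \cite{FP}. We show that this fails in the next cases,
namely a birational net or a pair of pencils. It fails already on the open
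moduli space, where boundary modifications have no effect.

Non-tautological cycles were first constructed by Graber and Pandharipande
\cite{GP}. On $\M_g$ itself they were found by van Zelm \cite{vZ} for
$g=12$, and by Arena, Canning, Clader, Haburcak, Li, Mok and Tamborini
\cite{A+} for all $g\ge16$. These examples, and all the other explicit ones
on $\M_g$ that we know of in the literature, are loci of covers of
irrational curves. Canning and Larson \cite{CL1,CL2} used degeneracy loci on
Hurwitz spaces to show that the bielliptic locus is tautological in genus
$10$ and $11$. Our argument runs in the opposite direction: it transfers
non-tautological behaviour from covers to a locus defined by linear series.

For a surface $S$ and a curve class $\beta$, let $V_g(S,\beta)\subset\M_g$ be
the closure of the set of curves that map birationally onto a curve of
class $\beta$. Its expected dimension is
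\begin{equation*}
-K_S\cdot\beta+g-1-\dim\Aut S .
\end{equation*}
On the Hirzebruch surface $\bF_e$, let $(a,b)$ denote the class having
intersection number $a$ with a fibre and $b$ with a section of
self-intersection $-e$. Thus $V_g(\bF_0,(a,b))$ is the locus of curves with
independent pencils of degrees $a$ and $b$. Similarly, $V_g(\bF_1,(a,b))$
comes from plane curves of degree $a+b$ with a $b$-fold point.

\begin{mainthm}[Precise form]
The following loci are irreducible of the expected dimension, and their
classes in $H^*(\M_g,\mathbb Q)$ are not tautological:
\begin{enumerate}
\item[(i)] $V_g(\bF_e,(a,b))$, for any $e\ge0$, any even $a\ge6$ and all
sufficiently large $b$, where
\[g=2b+(e+3)a-8-\max(e-1,0);\]
\item[(ii)] $V_{22}(\bP^2,9)$ and $V_{25}(\bP^2,10)$.
\end{enumerate}
\end{mainthm}

Taking $a=6$ and $e=0$ or $2$ gives every large genus. The loci in (ii) are
components of the expected codimension of Brill--Noether loci of nets. The
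very general curve in $V_{22}(\bP^2,9)$ has simple Jacobian, so it is not a
cover of any irrational curve of lower genus.

The idea of the proof is this. The degeneracy scheme that contains a Severi
locus also contains the linear series composed with a covering, often in
excess dimension. We arrange that the double covers of curves of some genus
$h$ have exactly as many moduli as the Severi locus. By \cite{A+}, a
holomorphic top form on a suitable $\Mb_{h,n}$ detects these double covers.
We prove that it detects no cycle supported on the other covering loci
that occur, and that the double covers enter the degeneracy class with
positive coefficient. Since the whole class is tautological, the Severi
locus has to cancel them.

Two limitations should be stated. We do not obtain a formula for the
classes. Also, although the argument for plane curves works for infinitely
many $(g,d)$, it assumes the existence of a holomorphic form, and we verify
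this assumption only in the two cases of (ii). The Main Theorem as stated
is unconditional.

The paper has two parts. Part 1 sets up the comparison with double covers
and applies it to nets. Part 2 treats Hirzebruch surfaces, where the
Brill--Noether condition must first be modified.

\subsection*{Further developments}
Theorem \ref{plane} would cover a range of roughly $7d/2<g<15d/4$, given
holomorphic top forms on $\Mb_{h,n}$ for $n$ roughly between $3h$ and $5h$.
All our examples have codimension greater than $g-2$, the codimension of
the hyperelliptic locus. We do not know whether a Severi locus of
codimension at most $g-2$ can be non-tautological.

\part{Nets}
We work over $\C$. Moduli spaces are stacks, and Chow groups have rational
coefficients. The Hodge bundle is $\bE$, its determinant is $\lambda$, and
$\delta$ is the boundary divisor. In \S\ref{review} we recall how holomorphic
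forms detect double covers. The two main tools are developed in
\S\ref{negl} and \S\ref{excess}, and applied to plane curves in \S\ref{nets}.

\section{Locus of double covers: a review}\label{review}
Fix $h\ge2$ and $n>h$, and set
\[g=2h+n-1,\qquad M=\Mb_{h,n},\qquad N=\dim M=g+h-2 .\]
Let $D\subset\M_g$ be the closure of the locus of double covers of curves of
genus $h$. Such a cover has $2n$ branch points, and $D$ is irreducible of
dimension $2g-1-h$ and codimension $N$. Let $\xi:M\times M\to\Mb_g$ be the map
that glues corresponding marked points.

\subsection{The functional}
This subsection is a reformulation of the argument of \cite{A+}, which builds
on \cite{GP,vZ}. Suppose that $0\ne\alpha\in H^0(M,K_M)$. Put
$\eta=\mathrm{pr}_1^*\alpha\cdot\mathrm{pr}_2^*\bar\alpha$ and
\[\Phi(z)=\int_{M\times M}\xi^*z\cdot\eta\Big/\int_M\alpha\cdot\bar\alpha,
\qquad z\in H^{2N}(\Mb_g).\]
For reasons of Hodge type, $\eta$ is annihilated by every algebraic class of
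positive degree pulled back from either factor. It also restricts to zero
on any subvariety that fails to dominate one of the factors.

\begin{lem}\label{descends}
$\Phi(z)$ depends only on the restriction of $z$ to $\M_g$, and it vanishes
if this restriction is tautological.
\end{lem}
\begin{proof}
By mixed Hodge theory, the kernel of restriction is spanned by classes
$j_*z'$, where $j$ is the gluing map of a boundary divisor. By the excess
formula of \cite[Appendix A]{GP}, $\xi^*j_*z'$ is a sum of classes pushed
forward from boundary divisors of $M\times M$ and of multiples of the classes
$\mathrm{pr}_1^*\psi_i+\mathrm{pr}_2^*\psi_i$. All of these pair to zero with
$\eta$. For the second assertion, use
$\xi^*\kappa_i=\mathrm{pr}_1^*\kappa_i+\mathrm{pr}_2^*\kappa_i$.
\end{proof}

We may therefore regard $\Phi$ as a functional on $A^N(\M_g)$. It vanishes on
every cycle whose cohomology class is tautological.

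\begin{lem}\label{double}
$\Phi([D])>0$.
\end{lem}
\begin{proof}
Consider a component of $\xi^{-1}(\overline D)$ that dominates both factors.
Its general point gives a curve $\Gamma_1\cup\Gamma_2$ with an involution
whose quotient has arithmetic genus $h$. Each $\Gamma_i$ is a general
$n$-pointed curve, so no nontrivial automorphism preserves its set of
marked points. Hence the involution exchanges $\Gamma_1$ and $\Gamma_2$. The
genus of the quotient is then $h$ plus the number of pairs of exchanged
nodes, so every node is fixed. Thus the component is the diagonal.

Conversely, the diagonal lies in $\xi^{-1}(\overline D)$, because these
involutions can be smoothed. It has the expected codimension $N$, so it
occurs in $\xi^*[\overline D]$ with positive multiplicity. This multiplicity
is $\Phi([D])$.
\end{proof}

\subsection{Existence of forms}
\begin{lem}\label{forms}
We have $H^0(M,K_M)\neq0$ in each of the following cases:
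\begin{enumerate}
\item[(i)] $h\ge3$ and $n$ is sufficiently large in terms of $h$;
\item[(ii)] $h=3$ and $n=17$ or $20$.
\end{enumerate}
\end{lem}
\begin{proof}
Forget the markings one at a time. Each forgetful map is a universal curve,
whose dualizing sheaf has direct image $\bE$. Hence
\[H^0(M,K_M)=H^0\big(\Mb_h,\lambda^{13}(-2\delta)\otimes\bE^{\otimes n}\big).\]

(i) The line bundle $\lambda$ is big, and the generic stabilizer of $\Mb_h$ is
trivial. So any nonzero vector bundle, twisted by $\lambda^m$, has a nonzero
section for all large $m$. Apply this to
$\lambda^{13}(-2\delta)\otimes\bE^{\otimes j}$ for $0\le j<h$, and note that
$\lambda^m$ is a summand of $\bE^{\otimes mh}$.

(ii) Let $\omega_1,\omega_2$ be the universal differentials over the total
space of $\bE\oplus\bE$ on $\Mb_3$. Off a subset of codimension $2$, the
divisor of $\omega_1$ is finite and flat over the base. The norm of
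$\omega_2$ along it is a section of the Deligne pairing
$\langle\omega,\omega\rangle\simeq\lambda^{12}(-\delta)$. This section extends
everywhere and has bidegree $(4,4)$. Over a smooth quartic $F=0$ it vanishes
exactly when $F(\omega_1\wedge\omega_2)$ does, so the two are proportional.
Since $\wedge^2\bE=\bE^\vee\otimes\lambda$, we get a nonzero section of
$\Sym^4\bE\otimes\lambda^8(-\delta)$. (It is the form $\chi_{4,0,8}$ of
\cite{CFG}.) Its square is a nonzero section of
\[\lambda^{13}(-2\delta)\otimes\lambda^3\otimes\Sym^8\bE\ \subset\
\lambda^{13}(-2\delta)\otimes\bE^{\otimes17}.\]

For $n=20$ we use two known facts. The hyperelliptic divisor gives a section
of $\lambda^9(-\delta_0-3\delta_1)$ \cite{HM}. There is also a nonzero Siegel
cusp form of degree $3$, level $1$ and weight $\Sym^2\otimes\det^{10}$
\cite{CG,T}, which gives a section of
$\Sym^2\bE\otimes\lambda^{10}(-\delta_0)$. Their product is a nonzero section
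of $\lambda^{13}(-2\delta)\otimes\lambda^6\otimes\Sym^2\bE$, and
$\lambda^6\otimes\Sym^2\bE\subset\bE^{\otimes20}$.
\end{proof}

\section{Negligible loci}\label{negl}
\begin{defn}
A closed set $Y\subset\M_g$ is \emph{negligible} if no component of
$\xi^{-1}(\overline Y)$ dominates both factors of $M\times M$.
\end{defn}

If $Y$ is negligible, then $\Phi$ vanishes on every codimension-$N$ cycle
supported on $Y$, however large $Y$ is. Indeed, the pullback by $\xi$ of the
closure of such a cycle is supported on $\xi^{-1}(\overline Y)$. So $\Phi$
descends to $A^N(\M_g\setminus Y)$. Note also that $D\not\subset Y$.

For $k\ge2$, let $\Cov(k,h')\subset\M_g$ be the closure of the locus of curves
having a map of degree $k$ onto a smooth curve of genus $h'$. Let
\[\gamma=\lfloor(h+3)/2\rfloor\]
be the gonality of a general curve of genus $h$.

\begin{prop}\label{covers}
\begin{enumerate}
\item[(i)] If $h'\ge h$, then $\Cov(k,h')$ either equals $D$ or has smaller
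dimension than $D$.
\item[(ii)] If $h'<h$, then $\Cov(k,h')$ is negligible provided that either
\[k<\gamma,\qquad\text{or}\qquad k<2\gamma\ \text{ and }\ k(h'+1)<n .\]
\end{enumerate}
\end{prop}
\begin{proof}
(i) By Riemann--Hurwitz, the dimension is at most $2g-2-(2k-3)(h'-1)$. This
is less than $\dim D$ unless $(k,h')=(2,h)$.

(ii) Suppose the locus is not negligible. Then its closure contains a curve
$C_0=\Gamma_1\cup\Gamma_2$ with $n$ nodes, where each $\Gamma_i$ is smooth of
genus $h$, of gonality $\gamma$, and has simple Jacobian. By properness of
the space of admissible covers \cite{HM,ACV}, there is an admissible cover
$C'\to T$ of degree $k$, where $T$ has arithmetic genus $h'$ and $C'$
stabilizes to $C_0$.

The curve $\Gamma_i$ maps onto a component $T_i$ of $T$. Since $h'<h$ and the
Jacobian of $\Gamma_i$ is simple, $T_i$ is rational. So $\Gamma_i\to T_i$ has
degree at least $\gamma$. This gives $k\ge\gamma$, and $k\ge2\gamma$ if
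$T_1=T_2$.

Suppose $T_1\ne T_2$. In the dual graph of $T$ these two vertices can be
separated by deleting at most $h'+1$ edges: delete the edges outside a
spanning tree, and one edge of the tree. The dual graph of $C'$ contains $n$
edge-disjoint paths from $\Gamma_1$ to $\Gamma_2$. Each of them has an edge
lying over a deleted edge. At most $k$ edges lie over any one edge, so
$n\le k(h'+1)$. In every case we contradict the hypothesis.
\end{proof}

\section{Excess degeneracy and positivity}\label{excess}
\subsection{Severi varieties}\label{severi}
Let $S$ be $\bP^2$ or a Hirzebruch surface. We use two standard results on
the integral curves of class $\beta$ and geometric genus $g\geq 2$ on $S$. They
form a family of dimension at most $-K_S\cdot\beta+g-1$ (Zariski's bound).
This family is irreducible if it is nonempty. For both results see
\cite{H} for the plane and \cite{Ty} for Hirzebruch surfaces.

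On $\bF_e$ we only consider curves of degree at least $3$ over $\bP^1$. In
all our cases, therefore, no nontrivial automorphism of $S$ fixes the curve
pointwise, and $\Aut S$ acts with finite stabilizers. Hence $V_g(S,\beta)$ is
empty or irreducible, and has at most the expected dimension.

\subsection{Tautological push-forwards}\label{taut}
Let $\pi$ denote the universal curve and its base changes. Let $\mathcal W$ be
the Weierstrass divisor on the universal curve over $\M_g$. It is finite and
flat of degree $g^3-g$, and
$\cO(\mathcal W)=\omega^{g(g+1)/2}\otimes\lambda^{-1}$. For a Poincar\'e bundle
$\cL$ of nonnegative degree, $R\pi_*\cL$ is represented by the map of vector
bundles
\begin{equation}\label{bn}
\mathcal F=\pi_*\cL(\mathcal W)\longrightarrow
\mathcal Q=\pi_*\big(\cL(\mathcal W)|_{\mathcal W}\big).
\end{equation}
Poincar\'e bundles exist over $\M_{g,1}$, where we normalize them along the
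marked point. The next lemma is the usual computation behind Porteous
formulas on $\M_g$; compare \cite{Fa}.

\begin{lem}\label{push}
Let $J$ be a fibre product of relative Picard schemes over $\M_g$. Let
$z\in A^*(J)$. Suppose that, after base change to $\M_{g,1}$, the class $z$
becomes a polynomial in Chern classes of complexes $R\pi_*\mathcal G$, where
each $\mathcal G$ is a product of powers of $\omega$, $\lambda$ and the
Poincar\'e bundles. Then $z$ pushes forward to a tautological class on
$\M_g$. The same holds over any open subset of $\M_g$.
\end{lem}
\begin{proof}
A class on $\M_g$ is recovered from its pullback to $\M_{g,1}$ by multiplying
by $\psi/(2g-2)$ and pushing down. The Abel--Jacobi map gives a proper,
generically finite surjection from a fibre power of the universal curve onto
$J\times_{\M_g}\M_{g,1}$. By Grothendieck--Riemann--Roch, $z$ pulls back to a
polynomial in diagonals, cotangent classes and $\kappa$ classes. Such
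polynomials push down to polynomials in the $\kappa$ classes.
\end{proof}

\subsection{Comparison}
We need two positivity results.
\begin{enumerate}
\item[(P1)] Let $\cL$ be a Poincar\'e bundle of degree at least $2g(C)-1$ for
a smooth curve $C$, normalized at a point. Then $(\pi_*\cL)^\vee$ is ample
\cite[VII.2]{ACGH}. By Serre duality, $R^1\pi_*\cL$ is ample for a normalized
Poincar\'e bundle of negative degree.
\item[(P2)] Let $P$ be an ample vector bundle on a projective scheme. A
nonempty cone in $P$, of pure dimension equal to the rank of $P$, has positive
intersection number with the zero section \cite[Theorem II]{FL}.
\end{enumerate}

Our degeneracy classes have the following form; see \cite{BF,Kr,Ma}. There is
a vector bundle stack $\mathfrak N$ on a space $Z$, and a pure-dimensional closed
cone $\mathfrak C\subset\mathfrak N$ containing the zero section. The class is
$\sigma=0^![\mathfrak C]\in A_*(Z)$. In Part 1, $\mathfrak N$ is an ordinary
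vector bundle.

\begin{prop}\label{compare}
Assume $H^0(M,K_M)\ne0$. Let $U\subset\M_g$ be the complement of a negligible
set, let $\mu:Z\to U$ be projective, and let $\sigma\in A_{\dim D}(Z)$ be a
class of the above form. Let $V\subset\M_g$ be closed, and either empty or
irreducible of dimension at most $\dim D$. Suppose that:
\begin{enumerate}
\item[(a)] $\mu_*\sigma\in A^N(U)$ is tautological;
\item[(b)] $\mu(Z)$ lies in the union of $V$, $D$, a negligible set, and a
closed set of dimension less than $\dim D$;
\item[(c)] for very general $C\in D$, the fibre $Z_C$ is nonempty, and
$\mathfrak N|_{Z_C}\simeq[P/P']$ for vector bundles $P',P$ with $P$ ample.
\end{enumerate}
Then $\dim V=\dim D$ and $\Phi([V])\ne0$. In particular, the class of $V$ in
$H^*(\M_g)$ is not tautological.
\end{prop}
\begin{proof}
By (b), the image of $\sigma$ in $A_*(\mu(Z))$ is represented by a cycle
\[c[D]+m[V]+z\]
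with $z$ supported on a negligible set. Here we omit the term $m[V]$ if
$V=D$ or $\dim V<\dim D$.

We claim that $c>0$. Since $D$ is not negligible, $\mu(Z)$ agrees with $D$
near the generic point of $D$. So $c$ can be computed over a smooth dense
open subset of $D$. Shrink this subset until every reduced component
$\mathfrak C_i$ of $\mathfrak C$ lying over it is flat over it. For a very
general point $C$ we then have
\[c=\sum_i m_i\deg 0^![(\mathfrak C_i)_C],\]
where $m_i>0$ is the multiplicity of $\mathfrak C_i$. Some $(\mathfrak C_i)_C$
is nonempty, because $Z_C$ is nonempty. Its preimage in $P$ is a cone of pure
dimension equal to the rank of $P$, and the corresponding degree is the
intersection number of this cone with the zero section. By (P2), every
nonempty term is positive. This proves the claim.

Now apply $\Phi$, which is defined on $A^N(U)$. By (a) and Lemma
\ref{descends},
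\[c\,\Phi([D])+m\,\Phi([V])=0 .\]
The first term is positive by Lemma \ref{double}. So the second term is
present and nonzero.
\end{proof}

\section{Plane curves}\label{nets}
\begin{thm}\label{plane}
Let $h\ge2$ and $d$ satisfy
\[2h+6\le3\lfloor d/2\rfloor,\qquad d<4\lfloor(h+3)/2\rfloor .\]
Set $g=3d+h-8$ and $n=3d-h-7$. If $\Mb_{h,n}$ carries a nonzero holomorphic
top form, then $V_g(\bP^2,d)$ has the expected dimension $3d+g-9$, and its
class in $H^*(\M_g)$ is not tautological. The hypotheses hold for
$(g,d)=(22,9)$ and $(25,10)$.
\end{thm}
\begin{proof}
We have $g=2h+n-1$ and $3d+g-9=\dim D$. The first inequality gives
$h\le 3d/4-3$, so $n\ge9d/4-4$. In particular $n>h$ and $n>2d/3$.

The bundle $\mathcal H=\mathcal Hom(\mathcal F,\mathcal Q)$ and its section
\eqref{bn} do not depend on the choice of Poincar\'e bundle. So they are
defined on $\Pic^d$ over $U=\M_g$. Let $Z=\{h^0(L)\ge3\}$ be the preimage,
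under this section, of the locus $\Sigma\subset\mathcal H$ of maps with kernel
of dimension at least $3$. The localized Porteous class is
$\sigma=0^![\mathfrak C]$, where $\mathfrak C\subset\mathcal H|_Z$ is the normal
cone of $Z$ in $\Sigma$. Its dimension is
\[4g-3-3(g-d+2)=\dim D .\]
We check the hypotheses of Proposition \ref{compare} with $V=V_g(\bP^2,d)$.

(a) This follows from Porteous's formula and Lemma \ref{push}.

(b) Given $(C,L)\in Z$, choose a net in $|L|$ and remove its base points. It
maps $C$ with some degree $k$ onto a plane curve of degree $d'\ge2$ and
geometric genus $h'$, where $kd'\le d$. If $k=1$, then $C\in V_g(\bP^2,d')$.
By \S\ref{severi}, this locus equals $V$ or has dimension less than $\dim D$.

If $k\ge2$, then $C\in\Cov(k,h')$. The case $h'\ge h$ is covered by Proposition
\ref{covers}(i). Suppose $h'<h$. If $d'\ge4$, then $k\le d/4<\gamma$. If
$d'=2$ or $3$, then $k\le d/2<2\gamma$ and $k(h'+1)\le2d/3<n$. Either way
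$\Cov(k,h')$ is negligible.

(c) A general $C\in D$ is a double cover of a curve $\Gamma$ of genus $h$. The
first inequality says that $\rho(h,2,\lfloor d/2\rfloor)\ge0$, so $\Gamma$ has
a net of degree $\lfloor d/2\rfloor$. Pulling it back, and adding a base point
if $d$ is odd, we see that $Z_C\ne\emptyset$. On $\Pic^d(C)$, normalize $\cL$ at
a point. Then $\mathcal F^\vee$ is ample by (P1), and $\mathcal Q$ is a
successive extension of algebraically trivial line bundles. So $\mathcal H$
is ample.

Finally, $(22,9)$ and $(25,10)$ correspond to $h=3$ with $n=17$ and $20$. Lemma
\ref{forms}(ii) supplies the forms.
\end{proof}

\begin{example}
The locus $V=V_{22}(\bP^2,9)$ has codimension $23=-\rho(22,2,9)$. It is not
negligible, so by step (b) it is an irreducible component of the
Brill--Noether locus. Its general member is a plane nonic with six nodes.
Equivalently, it is a smooth curve in the very ample class $9H-2\sum E_i$ on a
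cubic surface. By Lefschetz theory, the very general member has simple
Jacobian.
\end{example}

\part{Pairs of pencils}
For two pencils of degrees $a<b$, the ordinary Brill--Noether condition is
too weak for the method of Part 1. Adding base points to the first pencil
always yields a pencil of degree $b$. So the degeneracy scheme covers the whole
$a$-gonal locus, which contains $D$ and is not negligible. In \S\ref{scrolls}
we remove this excess by using a condition on the splitting type of a scroll.
The obstruction bundle is then no longer evidently ample, and in
\S\ref{normal} we recover the required positivity.

Throughout this part we fix $e\ge0$ and an even $a\ge6$. We set
\[\epsilon=\max(e-1,0),\qquad h=a-2,\qquad g=2b+(e+3)a-8-\epsilon,\qquad
n=g-2h+1 .\]
Then $\gamma=a/2$ and $\dim\Aut\bF_e=6+\epsilon$. The expected dimension of
$V=V_g(\bF_e,(a,b))$ is
\begin{equation}\label{expdim}
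2b+(e+2)a+g-7-\epsilon=2g-1-h=\dim D .
\end{equation}
We take $b$ large. In particular $n>ah/2$, and hence $n>a$ and $n>2h-2$.

\section{Modifying Brill--Noether: scrolls}\label{scrolls}
\subsection{Construction}
Let $U\subset\M_g$ be the open set of curves of gonality at least $a$. Its
complement is negligible by Proposition \ref{covers}(ii). The space
$\mathcal G^1_a$ of pencils of degree $a$ on curves of genus $g$ is smooth of
the expected dimension $2g+2a-5$ \cite[XXI.6]{ACG}. Over $U$ every such pencil
is free of base points. So
\[X=\mathcal G^1_a|_U\times_U\Pic^b\]
is smooth of dimension $3g+2a-5$ and projective over $U$. It parametrizes triples
$(C,x,L)$, where $x:C\to\bP^1$ has degree $a$ and is taken up to automorphisms of
the target, and $L$ has degree $b$.

Such a triple gives a vector bundle $E=x_*L$ of rank $a$ and degree $b-g+1-a$.
It also gives an embedding of $C$ in the scroll $\bP(E)$ of rank-one quotients.
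Let $\mathcal B$ be the stack of scrolls $\bP(E)\to\bP^1$ of this rank and
degree, with automorphisms of the base allowed. It is smooth of dimension
$-a^2-2$, and we have a morphism
\[f:X\to\mathcal B .\]
We replace $\mathcal B$ by an open substack of finite type containing the image
of $f$ and the point $E_0$ defined next.

Let
\[E_0=\cO\oplus\cO(-e)\oplus G,\]
where $G$ is balanced of rank $a-2$ and degree $b-g+1-a+e$. For large $b$, all
summands of $G$ have degree less than $-e$. Let $\Sigma\subset\mathcal B$ be the
closure of the point $E_0$. Its codimension is
\[h^1(\mathcal End\,E_0)=\epsilon-\chi(G)-\chi(G(e))=\epsilon+2(g-b+1)-ea .\]
A bundle $\bigoplus\cO(m_i)$ with $m_1\ge\dots\ge m_a$ lies in $\Sigma$ exactly
when its partial sums are at least those of $E_0$ (see \cite[\S2]{La}). This is
equivalent to
\begin{equation}\label{sigma}
m_1\ge0,\qquad m_1+m_2\ge-e .
\end{equation}
Indeed, write $G=\bigoplus_{i\ge3}\cO(g_i)$ with the $g_i$ decreasing. If
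\eqref{sigma} held and a later inequality failed, there would be indices
$3\le i<j$ with $g_j<m_j\le m_i<g_i$. This is impossible because $G$ is balanced.

Set $Z=f^{-1}(\Sigma)$ and $\sigma=f^![\Sigma]\in A_*(Z)$, and let
$\mu:Z\to U$ be the projection. By \eqref{expdim}, $\sigma$ has dimension
$\dim D$.

\begin{lem}\label{a}
The class $\mu_*\sigma$ is tautological.
\end{lem}
\begin{proof}
Pull back to $\M_{g,1}$. Let $\mathcal A$ and $\cL$ be the Poincar\'e bundles of
degrees $a$ and $b$, and let $W$ be the universal pencil, a bundle of rank $2$.
By Larson's theorem on splitting loci \cite[Theorem 1.2]{La}, the class
$f^*[\Sigma]$ is a universal polynomial in the Chern classes of $W$ and of the
bundles $\pi_*(\cL\otimes\mathcal A^m)$ for large $m$.

Apply \eqref{bn} to $\mathcal A$. Then $\mathcal G^1_a$ is the zero scheme, of the
expected codimension, of the map $W\to\mathcal Q$ on the Grassmann bundle
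$\mathrm{Gr}(2,\mathcal F)$. Multiply by the top Chern class of
$W^\vee\otimes\mathcal Q$ and push down to $\Pic^a\times_U\Pic^b$. The result is
a class to which Lemma \ref{push} applies.
\end{proof}

\subsection{Interpretation}
\begin{lem}\label{b}
The image $\mu(Z)$ lies in the union of $V$, $D$, a negligible set, and a closed
set of dimension less than $\dim D$.
\end{lem}
\begin{proof}
Let $(C,x,L)\in Z$ and put $j=m_1\geq 0$. By \eqref{sigma} there is an injection
\[F=\cO(j)\oplus\cO(-e-j)\hookrightarrow x_*L .\]
Only finitely many values of $j$ occur. The adjoint map $x^*F\to L$ has image
$L(-B)$ for some effective divisor $B$. It defines a morphism
$u:C\to\bP(F)=\bF_{e+2j}$ over $\bP^1$. The image of $u$ is not a section, since
otherwise $F\to x_*L$ would factor through a line bundle. So the degree $k$ of
$u$ onto its image is a proper divisor of $a$.

Suppose $k=1$. The anticanonical degree of the image is
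$2(b-\deg B)+(e+2)a$. Moreover, $\dim\Aut\bF_{e+2j}>\dim\Aut\bF_e$ for $j>0$. By
\S\ref{severi}, these curves have fewer than $\dim D$ moduli unless $j=0$ and
$B=0$. In that case $C\in V$.

Suppose $2\le k\le a/2$, and let $h'$ be the geometric genus of the image. Then
$C\in\Cov(k,h')$. We have $k<2\gamma$, and $k(h'+1)\le ah/2<n$ if $h'<h$. So
Proposition \ref{covers} applies.
\end{proof}

\section{Normal bundles}\label{normal}
\subsection{The obstruction theory}
The morphism $f$ identifies $X$ with an open part of the relative Hilbert scheme
of the universal scroll. Indeed, a smooth curve $C\subset\bP(E)$ of genus $g$ and
degree $a$ over $\bP^1$, with $[C]\in U$, comes from $X$ exactly when
$E\to x_*\cO_C(1)$ is an isomorphism. So $f$ is representable, and has the
relative obstruction theory $R\pi_*\cN$, where $\cN=\cN_{C/\bP(E)}$. The Euler
sequence gives
\[\chi(\cN)=(a^2+g-1)+(2a+1-g)+(3g-3)=\dim X-\dim\mathcal B .\]
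Since $X$ and $\mathcal B$ are smooth, it follows that $R\pi_*\cN$ is the tangent
complex of $f$. Therefore \cite{Kr,Ma}
\[\sigma=0^![\mathfrak C],\qquad
\mathfrak C=\mathfrak C_{Z/\Sigma}\ \subset\ \mathfrak N=h^1/h^0(R\pi_*\cN)|_Z,\]
where $\mathfrak C_{Z/\Sigma}$ is the relative intrinsic normal cone. This is the
form required in Proposition \ref{compare}.

\subsection{The fibre over a double cover}
Let $\phi:C\to\Gamma$ be a very general point of $D$, and let $\iota$ be its
involution. Note that $C\in U$.

\begin{lem}\label{fibre}
The curve $C$ has finitely many pencils of degree $a$. Each has the form
$x=x'\circ\phi$, and the only field strictly between $\C(x)$ and $\C(C)$ is
$\C(\Gamma)$. Moreover $Z_C\ne\emptyset$.
\end{lem}
\begin{proof}
If $x$ did not factor through $\phi$, the Castelnuovo--Severi inequality would
give $g\le2h+a-1$, that is, $n\le a$. So $x=x'\circ\phi$ with $\deg x'=\gamma$.
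Since $\rho(h,1,\gamma)=0$, the pencils $x'$ form a nonempty finite set.

The branch points of $\phi$ are general. So the monodromy group of $x$ contains a
transposition exchanging the two points of a fibre of $\phi$, and by conjugation
it contains all such transpositions. Hence any block of imprimitivity with more
than one element is a union of fibres of $\phi$. In other words, every proper
subfield of $\C(C)$ containing $x$ lies in $\C(\Gamma)$. Next, $x'$ has no
nontrivial factorization. An intermediate curve would be rational, because the
Jacobian of $\Gamma$ is simple, and this would contradict the minimality of
$\gamma$.

Finally, let $L'$ be a line bundle of degree $\lfloor b/2\rfloor$ on $\Gamma$. For
large $b$, the bundle $x'_*L'$ is globally generated, and its rank is
$\gamma\ge2$. Choose $L\supset\phi^*L'$ of degree $b$. Then $x_*L\supset x'_*L'$,
so $m_1\ge m_2\ge0$ and \eqref{sigma} holds.
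\end{proof}

Thus the fibre of $X$ over $C$ is supported on finitely many copies of
$J=\Pic^b(C)$. Nilpotents play no role in the computation of $c$ in Proposition
\ref{compare}, so it suffices to treat one such copy.

\begin{prop}\label{c}
On $J$, the complex $R\pi_*\cN$ is represented by a map of vector bundles
$P'\to P$ with $P$ ample.
\end{prop}
\begin{proof}
Let $C_1,\dots,C_s$ be the normalizations of the components of
$C\times_{\bP^1}C$ other than the diagonal and the graph of $\iota$. Write
$p,q:C_i\to C$ for the projections, and choose points $z_i\in C_i$. Let $\cL$ be a
Poincar\'e bundle on $C\times J$, and set
\[\mathcal G_i=p^*\cL\otimes q^*\cL^{-1}(-z_i)\ \text{ on }C_i\times J,\qquad
P=\bigoplus_iR^1\pi_*\mathcal G_i .\]
Each $\mathcal G_i$ has degree $-1$ on the fibres, so $P$ is a vector bundle.

\emph{Step 1: $P$ is ample.} We claim that the map $J\to\Pic^{-1}(C_i)$ defined by
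$\mathcal G_i$ is finite. If not, the map $p^*-q^*$ on $H^1(C,\mathbb Q)$ has a
nonzero kernel. This kernel is a Hodge substructure, so there is a holomorphic
form $\omega\ne0$ with $p^*\omega=q^*\omega$. The field
\[\{v\in\C(C):p^*v=q^*v\}\]
contains $x$ and $\omega/dx$. The latter is not in $\C(x)$, since $\bP^1$ has no
holomorphic forms. By Lemma \ref{fibre}, the field contains $\C(\Gamma)$. Then
$\phi p=\phi q$, contrary to the choice of $C_i$. This proves the claim.

The restriction of $\mathcal G_i$ to $\{\text{point}\}\times J$ is algebraically
trivial. So, up to an algebraically trivial twist, $R^1\pi_*\mathcal G_i$ is the
pullback by a finite map of the ample bundle in (P1).

\emph{Step 2: a map to the normal bundle.} On $C_i$ we have the evaluation map
$p^*x^*E=q^*x^*E\to q^*\cL$. Dualize it, tensor with $p^*\cL$, push forward by $p$
and take the trace. Composing with the Euler sequence, we get
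\[p_*\mathcal G_i\longrightarrow x^*E^\vee\otimes\cL\longrightarrow
T_{\bP(E)/\bP^1}|_C\longrightarrow\cN\]
on $C\times J$. Applying $R\pi_*$ and summing over $i$ gives a morphism
\begin{equation}\label{map}
P[-1]\longrightarrow R\pi_*\cN .
\end{equation}

\emph{Step 3: \eqref{map} is surjective on $H^1$ at every $L\in J$.} A general fibre
of $\bP(E)$ meets $C$ in $a$ linearly independent points. At one of them, say $y$,
the space $\cN_y$ is spanned by the directions of the lines joining $y$ to the other
$a-1$ points. The maps of Step 2 give all these directions except the one toward
$\iota y$.

The missing direction is supplied by the ruled surface $Y=\bP(\phi_*L)$ over
$\Gamma$. It contains $C$ and maps to $\bP(E)$, and its general ruling goes to the
line joining $y$ and $\iota y$. Hence
\[\cN_{C/Y}\oplus\bigoplus_ip_*\mathcal G_i\longrightarrow\cN\]
is generically surjective on $C$, and so it is surjective on $H^1$.

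It remains to show that $H^1(\cN_{C/Y})=0$. The bisection $C$ has $2n$ ramification
points. By adjunction it is numerically equivalent to $-K_{Y/\Gamma}+n\cdot
(\text{ruling})$. Since $K_{Y/\Gamma}^2=0$, we get $\deg\cN_{C/Y}=4n$. This exceeds
$2g-2=2n+4h-4$ because $n>2h-2$.

By Step 3, the cone $P'$ of \eqref{map} has fibrewise cohomology only in degree
$0$. So it is a vector bundle, and $R\pi_*\cN\simeq[P'\to P]$.
\end{proof}

\section{Main result for Hirzebruch surfaces}
\begin{thm}\label{ruled}
Let $e\ge0$ and let $a\ge6$ be even. For all sufficiently large $b$ and
\[g=2b+(e+3)a-8-\max(e-1,0),\]
the locus $V_g(\bF_e,(a,b))$ is irreducible of the expected codimension $g+a-4$,
and its class in $H^*(\M_g)$ is not tautological.
\end{thm}
\begin{proof}
Here $h=a-2\ge4$ is fixed and $n\to\infty$ with $b$. So Lemma \ref{forms}(i) gives a
nonzero holomorphic top form on $\Mb_{h,n}$. By \S\ref{severi} and \eqref{expdim},
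$V$ is empty or irreducible of dimension at most $\dim D$. Apply Proposition
\ref{compare}. Hypothesis (a) is Lemma \ref{a}, and (b) is Lemma \ref{b}.
Hypothesis (c) follows from Lemma \ref{fibre} and Proposition \ref{c}.
\end{proof}

Together with Theorem \ref{plane}, this proves the Main Theorem. In particular, on
$\Mb_g$ the closure of such a locus is never the sum of a tautological class and a
class supported on the boundary.

\begin{example}
The same proof gives an explicit range when $a=4$ and $e=2$. Here $h=2$, $g=2b+11$
and $n=2b+8$. Largeness of $b$ was used in four places, and each holds for $b\ge3$:
\begin{itemize}
\item $\Mb_{2,n}$ has a nonzero holomorphic top form for even $n\ge14$
\cite[\S2]{A+};
\item $n>ah/2=4$;
\item $G$ is balanced of rank $2$ and degree $-b-12$, so its summands have degree
less than $-2$;
\item $x'_*\cO_\Gamma(w)=\cO\oplus\cO(-2)$ for $w\in\Gamma$, so any
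$L\supset\phi^*\cO_\Gamma(w)$ satisfies \eqref{sigma}.
\end{itemize}
Thus $V_g(\bF_2,(4,(g-11)/2))$ has non-tautological class for every odd $g\ge17$.
\end{example}

\end{document}
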